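\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\calclayout
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bl}{\boldsymbol{l}}
\newcommand{\bm}{\boldsymbol{m}}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\dep}{\mathrm{dep}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dd}{\mathrm{d}}
\numberwithin{equation}{section}

\title[Subindices and non-vanishing modulo every prime]{Subindices and the non-vanishing of multiple harmonic sums modulo every prime}
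\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the truncated iterated integrals attached to the subwords of an arbitrary word are as independent as their number allows, over every field in which they are defined.
Two non-vanishing theorems follow, both valid for every prime $p$.
Any index with at least $p$ subindices has a non-empty subindex whose multiple harmonic sum is non-zero modulo $p$, and this threshold is optimal.
Moreover, a non-zero sum exists in every weight $w\geq 3\lceil\log_2p\rceil$.
In the same range of weights, we determine the $\ZZ$-module generated by the multiple harmonic sums and, for $w\leq p-2$, the $\ZZ_p$-module generated by the $p$-adic multiple zeta values.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}
Congruences for harmonic sums usually assert that something vanishes.
The oldest of them also record the point at which the vanishing stops.
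\begin{theorem}[Classical; see \cite{Hoffman2015, Zhao2008}]\label{thm:classical}
Let $p$ be a prime number and $1\leq k\leq p-1$.
Then, modulo $p$,
\[
\sum_{0<n<p}\frac{1}{n^k}\equiv\sum_{0<n_1<\cdots<n_k<p}\frac{1}{n_1\cdots n_k}\equiv
\begin{cases}0 & \text{if } k<p-1,\\ -1 & \text{if } k=p-1.\end{cases}
\]
\end{theorem}
That the vanishing must stop can be seen by counting.
The functions $n\mapsto n^{-k}$ with $1\leq k\leq p-1$ form a basis of the functions on $\FF_p^{\times}$, so their sums cannot all be zero.
This argument works because the Vandermonde determinant has no large prime factors.
For other families of multiple harmonic sums, one would expect the corresponding determinant to have uncontrolled prime factors.
We prove that it has no large prime factors for the family of subindices of \emph{any} index, and more generally for the subwords of any iterated integral on the projective line (see Theorem~\ref{thm:main}).

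Our starting point is the paper of Maesaka, Seki and Watanabe~\cite{MSW}.
They prove one exact statement at each truncation point $N$ and obtain relations among real and finite multiple zeta values by specializing it.
We follow the same plan, but for non-vanishing instead of relations; their identity itself is not needed in the proofs.
The problem behind their work is the Kaneko--Zagier conjecture, and this paper falls short of it.
The indices that we produce depend on $p$, so we do not prove that any fixed finite multiple zeta value is non-zero.
What we obtain holds for every single prime, with no exceptional set and no regularity assumption.

\section{Main result}
An \emph{index} is a tuple $\bk=(k_1,\dots,k_r)$ of positive integers, possibly empty.
Its weight is $\wt(\bk)\coloneqq k_1+\cdots+k_r$ and its depth is $\dep(\bk)\coloneqq r$.
We write $(\bl,\bm)$ for the concatenation of two indices and $\{k\}^a$ for $a$ repetitions of $k$.
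For a positive integer $N$, the \emph{multiple harmonic sum} is
\[
\zeta_{<N}(\bk)\coloneqq\sum_{0<n_1<\cdots<n_r<N}\frac{1}{n_1^{k_1}\cdots n_r^{k_r}},\qquad \zeta_{<N}(\varnothing)\coloneqq1,
\]
and the \emph{finite multiple zeta value} is
\[
\zeta_{\cA}(\bk)\coloneqq(\zeta_{<p}(\bk)\bmod p)_p\in\cA\coloneqq\Bigl(\prod_p\FF_p\Bigr)\Big/\Bigl(\bigoplus_p\FF_p\Bigr).
\]

Kaneko and Zagier~\cite{KanekoZagier} conjecture that these elements span an algebra isomorphic to that of the real multiple zeta values modulo $\zeta(2)$.
In particular, there should be a non-zero value in each weight other than $1$, $2$ and $4$.
Seki~\cite{Seki2024} deduced this from the conjectural infinitude of regular primes.
Unconditionally, Matsusaka~\cite{Matsusaka2026} recently proved that $\zeta_{\cA}(1,2)$ or $\zeta_{\cA}(1,4)$ is non-zero, and Bachmann~\cite{Bachmann2026} proved that there are infinitely many non-Wolstenholme primes, which means $\zeta_{\cA}(1,2)\neq0$.

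These theorems give no information about a prescribed prime.
For a prescribed prime, the standard tool is the congruence
\begin{equation}\label{eq:depth2}
\zeta_{<p}(a,b)\equiv(-1)^b\binom{a+b}{a}\frac{B_{p-a-b}}{a+b}\pmod p\qquad(a+b\leq p-2)
\end{equation}
of Hoffman~\cite{Hoffman2015} and Zhao~\cite{Zhao2008}, where $B_n$ is the Bernoulli number.
It yields a non-zero sum of weight $w$ only if one knows that $p\nmid B_{p-w}$.
The two theorems below need no such knowledge.

Attach to an index $\bk$ the word $e(\bk)\coloneqq e_1e_0^{k_1-1}\cdots e_1e_0^{k_r-1}$ of its iterated integral.
We call $\bl$ a \emph{subindex} of $\bk$ if $e(\bl)$ is obtained from $e(\bk)$ by deleting letters, not necessarily adjacent ones.
Let $s(\bk)$ be the number of subindices of $\bk$, including $\varnothing$ and $\bk$.
For example, the subindices of $(1,2)$ are $\varnothing$, $(1)$, $(2)$, $(1,1)$ and $(1,2)$, so $s(1,2)=5$.
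\begin{theorem}[Non-vanishing among subindices]\label{thm:subindex}
Let $p$ be a prime number and $\bk$ an index with $s(\bk)\geq p$.
Then $\bk$ has a non-empty subindex $\bl$ such that
\[
\zeta_{<p}(\bl)\not\equiv0\pmod p.
\]
\end{theorem}
The threshold is optimal for every odd prime: the index $(\{1\}^{p-2})$ has $p-1$ subindices, and all the non-empty ones give zero by Theorem~\ref{thm:classical}.
One consequence is that a non-zero sum of depth at most $d$ occurs in weight at most $d\lceil p^{1/d}\rceil$ (Corollary~\ref{cor:depth}).
\begin{theorem}[Non-vanishing in every large weight]\label{thm:weight}
Let $p$ be a prime number and $w\geq3\lceil\log_2p\rceil$ an integer.
Then there is an index $\bl$ of weight $w$ with $\zeta_{<p}(\bl)\not\equiv0\pmod p$.
More generally, for each index $\bm$ with $\dep(\bm)\leq p-2$, there is an index $\bl$ of weight $w$ such that
\[
\zeta_{<p}(\bl,\bm)\not\equiv0\pmod p.
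\]
\end{theorem}

Both theorems come from one statement about truncated iterated integrals.
Let $N$ be a positive integer and $K$ a field in which $(N-1)!\neq0$.
Put
\[
R\coloneqq K[z]/(z^N),\qquad\theta\coloneqq z\frac{\dd}{\dd z}.
\]
The derivation $\theta$ acts on $R$ and is bijective on $zR$.
Take a letter $e_c$ for each $c\in K$, and call a word \emph{regular} if it does not begin with $e_0$; the empty word $\varnothing$ is regular.
For regular words, we define $L_{\varnothing}\coloneqq1$ and then $L_{ve_c}\in zR$ by
\begin{equation}\label{eq:L}
\theta L_{ve_c}=\frac{z}{z-c}\,L_v,
\end{equation}
where $z/(z-c)$ means $1$ if $c=0$.
For a non-empty index $\bk$ of depth $r$, this gives
\[
\Li_{\bk}\coloneqq(-1)^rL_{e(\bk)}=\sum_{0<n_1<\cdots<n_r<N}\frac{z^{n_r}}{n_1^{k_1}\cdots n_r^{k_r}},
\]
and we set $\Li_{\varnothing}\coloneqq1$.
The sum of the coefficients of $\Li_{\bk}$ is $\zeta_{<N}(\bk)$.

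A \emph{pattern} is a finite sequence $\bA=(A_1,\dots,A_w)$ of non-empty finite subsets of $K$.
A word $e_{c_1}\cdots e_{c_j}$ \emph{occurs} in $\bA$ if there are $i_1<\cdots<i_j$ with $c_\nu\in A_{i_\nu}$ for all $\nu$.
Let $W(\bA)$ be the set of regular words that occur in $\bA$, the empty word included.
When every $A_i$ has one element, this is the set of regular subwords of a single word.
\begin{theorem}[Independence of subwords]\label{thm:main}
Let $\bA$ be a pattern with $\#W(\bA)\geq N$.
Then the elements $L_v$ with $v\in W(\bA)$ span $K[z]/(z^N)$ over $K$.
In particular, they form a basis when $\#W(\bA)=N$.
\end{theorem}
In characteristic zero, this says that a certain Hermite--Pad\'e problem is normal.
Problems of this kind were solved explicitly for powers of the logarithm by Mahler (see \cite{Mahler1968}), for the classical polylogarithms by Nikishin~\cite{Nikishin1979}, and for the family of all multiple polylogarithms of bounded weight by Sorokin~\cite{Sorokin2001}.
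The last family corresponds to the pattern $(\{0,1\},\dots,\{0,1\})$, and Sorokin's work is the closest to ours.
The idea of lowering the weight by repeated differentiation, as in a Rodrigues formula, comes from this literature; see M.~Kawashima~\cite{Kawashima2024} for an algebraic treatment.
What we add is a first-order step which preserves the dimension for an arbitrary pattern, and which remains valid in characteristic $p$ up to $N=p$.

Section~\ref{sec:subindex} deduces Theorem~\ref{thm:subindex} from Theorem~\ref{thm:main}, and Section~\ref{sec:weight} deduces Theorem~\ref{thm:weight}.
Theorem~\ref{thm:main} itself is proved in Section~\ref{sec:proof}.
Section~\ref{sec:lifting} lifts Theorem~\ref{thm:weight} to $\ZZ$ and to $\ZZ_p$.
\begin{remark}
The families in Theorem~\ref{thm:main} were suggested by a count of accessory parameters in the spirit of Katz's theory of rigid local systems~\cite{Katz1996}, and the induction in Section~\ref{sec:proof} resembles his reduction algorithm.
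No result of that theory is used.
\end{remark}
There are only $2^{w-1}$ indices of weight $w$, so a spanning statement cannot reach weights below $\log_2p$.
Can the bound $3\lceil\log_2p\rceil$ in the first assertion of Theorem~\ref{thm:weight} nevertheless be replaced by an absolute constant?

\section{Deriving the non-vanishing among subindices}\label{sec:subindex}
We first illustrate the argument with $\bk=(1,2)$ and $N=s(\bk)=5$.
A direct computation in $\QQ[z]/(z^5)$ gives
\[
\Li_{(1,2)}+\Li_{(1,1)}+3\Li_{(2)}-3\Li_{(1)}=\frac{z^4}{96}.
\]
Adding the coefficients, we obtain
\[
\zeta_{<5}(1,2)+\zeta_{<5}(1,1)+3\zeta_{<5}(2)-3\zeta_{<5}(1)=\frac{1}{96},
\]
so one of the four sums is non-zero modulo $5$.
Linear algebra alone provides a combination in which the coefficients of $z$, $z^2$ and $z^3$ cancel.
The content of Theorem~\ref{thm:main} is that the next coefficient survives modulo every prime $p\geq5$.
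\begin{proof}[Proof of Theorem~$\ref{thm:subindex}$ using Theorem~$\ref{thm:main}$]
Write $e(\bk)=e_{c_1}\cdots e_{c_w}$, and take $K=\FF_p$, $N=p$ and $\bA=(\{c_1\},\dots,\{c_w\})$.
Then $W(\bA)$ consists of the words $e(\bl)$ of the subindices $\bl$ of $\bk$.
By Theorem~\ref{thm:main}, there are $\kappa_{\bl}\in\FF_p$ with
\[
z^{p-1}=\sum_{\bl}\kappa_{\bl}\Li_{\bl}.
\]
The constant term shows that $\kappa_{\varnothing}=0$.
Adding all the coefficients gives
\[
1=\sum_{\bl\neq\varnothing}\kappa_{\bl}\,\zeta_{<p}(\bl)
\]
in $\FF_p$, and the theorem follows.
\end{proof}
\begin{corollary}\label{cor:depth}
For every prime number $p$ and every positive integer $d$, there is an index $\bl$ such that
\[
1\leq\dep(\bl)\leq d,\qquad\wt(\bl)\leq d\lceil p^{1/d}\rceil,\qquad\zeta_{<p}(\bl)\not\equiv0\pmod p.
\]
\end{corollary}
\begin{proof}
Put $b\coloneqq\lceil p^{1/d}\rceil$ and $\bk\coloneqq(\{b\}^d)$.
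Every element of $\{1,\dots,b\}^d$ is a subindex of $\bk$, so $s(\bk)\geq b^d\geq p$.
Every subindex of $\bk$ has depth at most $d$ and weight at most $db$.
\end{proof}
By treating all primes together, we obtain the statement about determinants announced in the introduction.
\begin{corollary}\label{cor:det}
Let $\bk$ be an index and $N\coloneqq s(\bk)$.
The square matrix $(\zeta_{<n}(\bl))$, where $1\leq n\leq N$ and $\bl$ runs over the subindices of $\bk$, is invertible over $\ZZ[1/(N-1)!]$.
\end{corollary}
\begin{proof}
The entries lie in $\ZZ[1/(N-1)!]$, and $\zeta_{<n}(\bl)$ is the sum of the coefficients of $z^0,\dots,z^{n-1}$ in $\Li_{\bl}$.
Hence the determinant equals that of the matrix of coefficients of the $\Li_{\bl}$.
By Theorem~\ref{thm:main}, it is non-zero modulo every prime $p\geq N$.
\end{proof}

\section{Deriving the non-vanishing in every large weight}\label{sec:weight}
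The families in Theorem~\ref{thm:main} mix different weights.
To isolate one weight, we combine the shuffle product with the following form of Mann's theorem.
For a set $X$ of non-negative integers, write $X(n)\coloneqq\#(X\cap\{1,\dots,n\})$.
\begin{lemma}[Mann~\cite{Mann1942}, Dyson~\cite{Dyson1945}]\label{lem:Mann}
Let $X_1,\dots,X_j$ be sets of non-negative integers, each containing $0$.
Let $0<\gamma\leq1$, and let $n_0$ be a positive integer.
If $X_1(n)+\cdots+X_j(n)\geq\gamma n$ for $1\leq n\leq n_0$, then $(X_1+\cdots+X_j)(n_0)\geq\gamma n_0$.
\end{lemma}
\begin{proposition}\label{prop:homogeneous}
Let $N\geq2$, and let $K$ be a field in which $(N-1)!\neq0$.
If $w\geq3\lceil\log_2N\rceil$, then the elements $\Li_{\bk}$ with $\wt(\bk)=w$ span $zR$.
\end{proposition}
\begin{proof}
For $j\geq1$, let $V_j\subset zR$ be the span of the $\Li_{\bk}$ of weight $j$.
Let $O_j\subset\{1,\dots,N-1\}$ be the set of orders of vanishing at $z=0$ of the non-zero elements of $V_j$.
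For $1\leq M\leq N$, the image of $V_j$ in $K[z]/(z^M)$ has dimension $O_j(M-1)$.
We therefore have to prove that $O_w=\{1,\dots,N-1\}$.

The inverse of $\theta$ on $zR$ preserves orders, and it adds $1$ to the last entry of an index.
Thus
\begin{equation}\label{eq:increasing}
O_j\subset O_{j+1}.
\end{equation}
The shuffle product formula has integer coefficients and so holds in $R$.
It gives $V_iV_j\subset V_{i+j}$, and hence
\begin{equation}\label{eq:additive}
a\in O_i,\quad b\in O_j,\quad a+b<N\quad\Longrightarrow\quad a+b\in O_{i+j}.
\end{equation}
Next, apply Theorem~\ref{thm:main}, with $M$ in place of $N$, to the pattern made of $j$ copies of $\{0,1\}$.
Its regular words are those of the $2^j$ indices of weight at most $j$, and $2^{j-1}$ of these indices have weight less than $j$.
Therefore
\begin{equation}\label{eq:count}
O_j(M-1)\geq M-2^{j-1}\qquad\text{for }1\leq M\leq\min(N,2^j).
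\end{equation}

Put $\lambda\coloneqq\lceil\log_2N\rceil$.
We claim that $3O_\lambda(n)\geq n$ for $1\leq n\leq N-1$.
For $n=1$, this holds because $1\in O_1$.
For $n\geq2$, choose $a\geq1$ with $2^a<n+1\leq2^{a+1}$; then $a+1\leq\lambda$.
We use \eqref{eq:count} with $(j,M)=(a,2^a)$ and with $(j,M)=(a+1,n+1)$.
Together with \eqref{eq:increasing}, this gives
\[
O_\lambda(n)\geq2^{a-1}\qquad\text{and}\qquad O_\lambda(n)\geq n+1-2^a.
\]
Twice the first inequality plus the second proves the claim.

Now apply Lemma~\ref{lem:Mann} to three copies of $O_\lambda\cup\{0\}$, with $\gamma=1$ and $n_0=N-1$.
It shows that every integer from $1$ to $N-1$ is a sum of at most three elements of $O_\lambda$.
By \eqref{eq:additive} and \eqref{eq:increasing}, all these integers belong to $O_{3\lambda}\subset O_w$.
\end{proof}
\begin{proof}[Proof of Theorem~$\ref{thm:weight}$ using Theorem~$\ref{thm:main}$]
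Write $\bm=(m_1,\dots,m_r)$ with $0\leq r\leq p-2$.
By Proposition~\ref{prop:homogeneous} with $K=\FF_p$ and $N=p$, there are $\kappa_{\bl}\in\FF_p$ with
\[
z^{p-1-r}=\sum_{\wt(\bl)=w}\kappa_{\bl}\Li_{\bl}.
\]
Group the terms of $\zeta_{<p}(\bl,\bm)$ according to the last summation variable that belongs to $\bl$.
We obtain, in $\FF_p$,
\begin{align*}
\sum_{\wt(\bl)=w}\kappa_{\bl}\,\zeta_{<p}(\bl,\bm)
&=\sum_{p-1-r<n_1<\cdots<n_r<p}\frac{1}{n_1^{m_1}\cdots n_r^{m_r}}\\
&=\prod_{i=1}^r\frac{1}{(p-1-r+i)^{m_i}}\neq0.
\end{align*}
This proves the second assertion, and the first is the case $\bm=\varnothing$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
We enlarge the statement by allowing polynomial coefficients with prescribed zeros.
A first-order differential operator then carries the space of such expressions into another space of the same dimension, in which the empty word has more coefficients available.
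After finitely many steps, the coefficients of the empty word span $R$ by themselves.
The point is to show that the spanning property can be carried back through each step.

Let $\bA=(A_1,\dots,A_w)$ be a pattern.
For $v\in W(\bA)$, let $\pos(v)$ be the least $i$ such that $v$ occurs in $(A_1,\dots,A_i)$; in particular, $\pos(\varnothing)=0$.
Put
\[
S_i\coloneqq A_{i+1}\cup\cdots\cup A_w\qquad(0\leq i\leq w).
\]
The word $ve_c$ occurs in $\bA$ if and only if $c\in S_{\pos(v)}$, and in that case $\pos(ve_c)>\pos(v)$.

A \emph{configuration} $\cC=(\bA,m,g_0,\dots,g_w)$ consists of a pattern $\bA$ of length $w\geq0$, a positive integer $m$, and polynomials $g_i\in K[z]$, subject to the following conditions.
\begin{itemize}
\item[(C1)] If $w\geq1$, then $0\in A_1$.
\item[(C2)] We have $g_0=1$, and for $1\leq i\leq w$ the quotient $g_i/g_{i-1}$ is a product of non-negative powers of the $z-c$ with $c\in A_i$.
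\item[(C3)] We have $\deg g_w\leq m$.
\end{itemize}
Set
\[
E_i\coloneqq\{P\in K[z]\mid\deg P<m\text{ and }g_i\text{ divides }P\},
\]
so that $\dim E_i=m-\deg g_i$.
Let $\mathcal{F}$ be the free $K[z]$-module with basis $[v]$, where $v$ runs over the regular words.
We define
\[
M(\cC)\coloneqq\bigoplus_{v\in W(\bA)}E_{\pos(v)}\,[v]\subset\mathcal{F}
\]
and a linear map $\ev\colon\mathcal{F}\to R$ by $\ev(P[v])\coloneqq PL_v$.

Suppose that $w\geq1$ and $\deg g_w<m$, and write $S\coloneqq S_0$.
The \emph{derived configuration} $\widetilde{\cC}$ has the same pattern and
\[
\widetilde{m}\coloneqq m+\#S-1,\qquad\widetilde{g}_i\coloneqq g_i\prod_{c\in S\setminus S_i}(z-c).
\]
It satisfies (C2) because $S_{i-1}\setminus S_i\subset A_i$, and it satisfies (C3) because $\deg\widetilde{g}_w=\deg g_w+\#S\leq\widetilde{m}$.
We denote its coefficient spaces by $\widetilde{E}_i$.

To relate the two configurations, write
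\[
g\coloneqq g_w=\prod_{c\in S}(z-c)^{a_c},\qquad h\coloneqq\prod_{c\in S}(z-c),\qquad h_c\coloneqq\frac{h}{z-c}\quad(c\in S).
\]
Since $0\in S$, the operator
\[
TP\coloneqq hg\,\frac{\dd}{\dd z}\Bigl(\frac{P}{g}\Bigr)=h_0\,\theta P-\sum_{c\in S}a_ch_cP
\]
acts on $K[z]$ and on $R$.
We define a $K$-linear map $T\colon M(\cC)\to\mathcal{F}$ by
\[
T(P[\varnothing])\coloneqq(TP)[\varnothing],\qquad T(P[ve_c])\coloneqq(TP)[ve_c]+h_cP\,[v].
\]
By \eqref{eq:L} and the Leibniz rule, we have
\begin{equation}\label{eq:commute}
\ev\circ T=T\circ\ev.
\end{equation}
\begin{lemma}\label{lem:derived}
We have $T(M(\cC))\subset M(\widetilde{\cC})$ and $\dim M(\widetilde{\cC})=\dim M(\cC)$.
\end{lemma}
\begin{proof}
Let $u\in W(\bA)$, $i\coloneqq\pos(u)$ and $P\in E_i$.
The polynomials $TP$ and $h_cP$ have degree at most $m+\#S-2<\widetilde{m}$.
For $c\in S$, we have $\ord_c(TP)\geq\ord_cP\geq\ord_cg_i$.
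If $c\in S\setminus S_i$, then $\ord_cg_i=a_c$ by (C2).
In this case $P/g$ has no pole at $c$, so $\ord_c(TP)\geq\ord_c(hg)=\ord_cg_i+1$.
Hence $TP\in\widetilde{E}_i$.

Suppose further that $u=ve_c$, and put $j\coloneqq\pos(v)$.
Then $j<i$, so $g_j$ divides $P$.
Moreover $c\in S_j$, so $\widetilde{g}_j/g_j$ divides $h_c$.
Hence $h_cP\in\widetilde{E}_j$, and the inclusion is proved.

From the definitions, $\dim\widetilde{E}_i=\dim E_i+\#S_i-1$.
Therefore
\[
\dim M(\widetilde{\cC})-\dim M(\cC)=\sum_{v\in W(\bA)}\#S_{\pos(v)}-\#W(\bA).
\]
The sum counts the pairs $(v,c)$ with $v\in W(\bA)$ and $c\in S_{\pos(v)}$.
By (C1), one of these pairs is $(\varnothing,0)$.
The map $(v,c)\mapsto ve_c$ is a bijection from the remaining pairs to $W(\bA)\setminus\{\varnothing\}$.
Hence the difference is zero.
\end{proof}
\begin{lemma}\label{lem:kernel}
Assume that $m<N$.
Then the kernel of $T$ on $M(\cC)$ is $K\cdot g[\varnothing]$, and the kernel of $T$ on $R$ is $K\cdot g$.
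Both kernels have dimension one.
\end{lemma}
\begin{proof}
Since $\deg g<m<N$, we have $g\in E_0$ and $g\neq0$ in $R$.
Clearly $Tg=0$.

Let $P$ be a polynomial with $\deg P<m$ and $TP=0$.
Then $P/g$ has derivative zero.
In characteristic zero it is therefore constant.
In characteristic $p$, it is a rational function of $z^p$ whose degree in $z$ is less than $m<N\leq p$, so it is again constant.
Thus $P\in K\cdot g$.

Now let $F=\sum_vP_v[v]$ be a non-zero element of $M(\cC)$ with $TF=0$.
Let $\ell$ be the greatest length of a word with non-zero coefficient in $F$.
For every word $u$ of length $\ell$, the coefficient of $[u]$ in $TF$ is $TP_u$, so $P_u=\kappa_ug$ with $\kappa_u\in K$.
Suppose that $\ell\geq1$.
For $v\in W(\bA)$ of length $\ell-1$, the coefficient of $[v]$ in $TF$, divided by $hg$, gives
\[
\frac{\dd}{\dd z}\Bigl(\frac{P_v}{g}\Bigr)+\sum_{c\,:\,ve_c\in W(\bA)}\frac{\kappa_{ve_c}}{z-c}=0.
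\]
In any characteristic, the derivative of a rational function has zero residues.
Hence all the $\kappa_u$ vanish, contrary to the choice of $\ell$.
Thus $\ell=0$ and $F\in K\cdot g[\varnothing]$.

Finally, in $R$ we have
\[
Tz^j\equiv h_0(0)(j-a_0)z^j\pmod{z^{j+1}}\qquad(0\leq j<N).
\]
Here $h_0(0)\neq0$ and $0\leq a_0<N$.
So the matrix of $T$ is triangular with exactly one zero on the diagonal, and its kernel has dimension at most one.
\end{proof}
\begin{proof}[Proof of Theorem~$\ref{thm:main}$]
We prove that
\begin{equation}\label{eq:claim}
\dim M(\cC)\geq N\quad\Longrightarrow\quad\ev(M(\cC))=R
\end{equation}
for every configuration $\cC$, by descending induction on $m$.
If $m\geq N$, then $E_0[\varnothing]$ already maps onto $R$.

Let $m<N$.
If $w\geq1$ and $\deg g_w=m$, then $E_w=0$, and removing $A_w$ and $g_w$ does not change $M(\cC)$.
We repeat this removal as long as possible.
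Since $\dim M(\cC)\geq N>\dim E_0$, the set $W(\bA)$ still contains a non-empty word.
Hence $w\geq1$ and $\deg g_w<m$, and $S$ contains a non-zero element as well as $0$.
The derived configuration is therefore defined, and $\widetilde{m}>m$.
By Lemma~\ref{lem:derived} and the induction hypothesis, $\ev(M(\widetilde{\cC}))=R$.

By Lemmas~\ref{lem:derived} and~\ref{lem:kernel}, the space $T(M(\cC))$ has codimension one in $M(\widetilde{\cC})$.
Its image in $R$ thus has dimension at least $N-1$.
By \eqref{eq:commute}, this image is $T(V)$, where $V\coloneqq\ev(M(\cC))$.
The space $V$ contains the non-zero element $g$ of the kernel of $T$, so
\[
\dim V\geq\dim T(V)+1\geq N.
\]
This proves \eqref{eq:claim}.

Now let $\bA$ be a pattern with $\#W(\bA)\geq N$.
No regular word begins with $e_0$, so adding $0$ to $A_1$ does not change $W(\bA)$, and we may assume (C1).
Take $m=1$ and $g_0=\cdots=g_w=1$.
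Then $M(\cC)$ is the $K$-span of the $[v]$ with $v\in W(\bA)$, and \eqref{eq:claim} is the assertion of the theorem.
\end{proof}

\section{Liftings to $\ZZ$ and $\ZZ_p$}\label{sec:lifting}
Put $D_N\coloneqq\mathrm{lcm}(1,\dots,N-1)$.
Clearly $D_N^w\zeta_{<N}(\bk)$ is an integer for every index $\bk$ of weight $w$.
Wolstenholme's theorem shows that these integers can have a common factor when $w$ is small.
For large $w$, this never happens.
\begin{theorem}\label{thm:lattice}
Let $N\geq2$ and $w\geq3\lceil\log_2N\rceil$.
Then
\[
\sum_{\wt(\bk)=w}\ZZ\cdot\zeta_{<N}(\bk)=\frac{1}{D_N^w}\,\ZZ.
\]
\end{theorem}
\begin{proof}
We must show that no prime $p$ divides all the integers $D_N^w\zeta_{<N}(\bk)$.
Let $q$ be the largest power of $p$ not exceeding $N-1$, possibly $q=1$; it is the $p$-part of $D_N$.
Put $M\coloneqq\lfloor(N-1)/q\rfloor+1$, so that $2\leq M\leq\min(p,N)$.
For $0<n<N$, the number $q/n$ is $p$-integral, and it is divisible by $p$ unless $q\mid n$.
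Hence
\[
q^w\zeta_{<N}(\bk)\equiv\zeta_{<M}(\bk)\pmod p.
\]
By Proposition~\ref{prop:homogeneous} with $K=\FF_p$ and with $M$ in place of $N$, the element $z\in\FF_p[z]/(z^M)$ is a linear combination of the $\Li_{\bk}$ of weight $w$.
Adding the coefficients, we see that $\zeta_{<M}(\bk)\not\equiv0\pmod p$ for some $\bk$ of weight $w$.
\end{proof}
By the identity $\zeta_{<N}(\bk)=\zeta^{\flat}_{<N}(\bk)$ of \cite[Theorem~1.3]{MSW}, the discretized iterated integrals of weight $w$ introduced in that paper generate the same module.

Finally, let $\Phi_p\in\QQ_p\langle\!\langle e_0,e_1\rangle\!\rangle$ be the group-like series whose coefficients are Deligne's $p$-adic multiple zeta values.
Let $I_w\subset\QQ_p$ be the $\ZZ_p$-module generated by its coefficients at the words of length $w$.
We use two known results.
\begin{theorem}[Chatzistamatiou~\cite{Chatzistamatiou2017}; also Akagi, Hirose and Yasuda]\label{thm:integrality}
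For every $w\geq1$, we have
\[
I_w\subset\sum_{n\geq w}\frac{p^n}{n!}\ZZ_p\subset p^{\min(w,p-1)}\ZZ_p.
\]
\end{theorem}
\begin{theorem}[Jarossay~\cite{Jarossay}]\label{thm:Jarossay}
For a non-empty index $\bk=(k_1,\dots,k_r)$ of weight $w$, we have
\[
p^w\zeta_{<p}(\bk)=\pm\sum_{j=0}^{\infty}\bigl(\Phi_p^{-1}e_1\Phi_p\bigr)\bigl[e_0^je_1e_0^{k_r-1}e_1\cdots e_0^{k_1-1}e_1\bigr],
\]
where $f[v]$ denotes the coefficient of the word $v$ in $f$.
\end{theorem}
Combined with Theorem~\ref{thm:weight}, they show that the integrality bound is attained in all but $O(\log p)$ of the weights below $p$, whether or not $p$ is regular.
\begin{theorem}\label{thm:padic}
Let $p$ be a prime number.
If $3\lceil\log_2p\rceil\leq w\leq p-2$, then $I_w=p^w\ZZ_p$.
\end{theorem}
\begin{proof}
Since $\Phi_p$ is group-like, we have $I_aI_b\subset I_{a+b}$, and each coefficient of $\Phi_p^{-1}$ is, up to sign, the coefficient of $\Phi_p$ at the reversed word.
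Hence the $j$-th term in Theorem~\ref{thm:Jarossay} lies in $I_{w+j}$.
As $w\leq p-2$, Theorem~\ref{thm:integrality} gives $I_w\subset p^w\ZZ_p$ and $I_{w+j}\subset p^{w+1}\ZZ_p$ for $j\geq1$.
Thus
\[
p^w\zeta_{<p}(\bk)\in I_w+p^{w+1}\ZZ_p
\]
for every index $\bk$ of weight $w$.
By Theorem~\ref{thm:weight}, the left-hand side has valuation exactly $w$ for some $\bk$.
Therefore $I_w$ is not contained in $p^{w+1}\ZZ_p$, and it equals $p^w\ZZ_p$.
\end{proof}

\end{document}
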